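\documentclass[reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hA}{\widehat{\A}}
\newcommand{\hB}{\widehat{\B}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Ab}{\mathsf{Ab}}
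\newcommand{\Pro}{\mathsf{Pro}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Satellites as pro-objects]{Satellites as pro-objects:\\ Existence and exactness of homology without projectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goedecke and Van der Linden proved that, in a semi-abelian category with enough projectives, the homology of a Birkhoff reflector is a satellite. We remove the hypothesis on projectives: in any pointed exact protomodular category the satellite exists as a pro-object, which is given by a Hopf formula and fits into Everaert's long exact sequence. It follows that the satellites themselves exist in every locally presentable semi-abelian category. Their Everaert sequence need not be exact, and we characterise the coefficient categories for which it always is. For finite groups and for sheaves of algebras we recover classical homology in all degrees.
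\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\B$ be a Birkhoff subcategory of a semi-abelian category $\A$, with reflector~$I$. When $\A$ has enough projectives, Everaert \cite{EvThesis,EvHopf} defines homology objects $H_n(A,I)$ through higher Hopf formulae, and associates with a regular epimorphism $f\colon B\to A$ a long exact sequence
\[
\cdots\to H_{n+1}(A,I)\to K[H_n(f,I_1)]\to H_n(B,I)\to H_n(A,I)\to\cdots,
\]
in which $I_1$ is the centralisation functor. Under the same hypothesis, the main theorem of Goedecke and Van der Linden \cite[Theorem~3.10]{GV} says that homology is a \emph{satellite} in Janelidze's sense \cite{Jan}:
\begin{equation}\label{Eq-Intro}
H_{n+1}(A,I)=\lim_{(f,g)\in(A\downarrow\cod^n)}K^n[I_nf].
\end{equation}
No projective object occurs on the right, so they adopt \eqref{Eq-Intro} as the definition of homology in any pointed exact protomodular category. This raises three questions. Does the limit exist? Is the resulting sequence exact? Does it agree with the expected homology when there is one? We address each of them in all degrees.

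\subsection{Earlier work}

In \cite{GV} the limit is computed in special cases, notably for objects with a universal central extension and for $H_2$ of a finite group; sheaves of groups are proposed there for further study. Formula \eqref{Eq-Intro} was later extended to wider Galois structures, for $n=1$ by Everaert, Goedecke and Van der Linden \cite{EGV-Kan}, who assume weakly universal normal extensions, and for all $n$ by Duckerts-Antoine \cite{DA}, who assumes enough projectives. The recent comparisons with \v Cech derived functors \cite{CE,AV} also rely on projectives. We know of no earlier general existence or exactness theorem for non-abelian satellites which does without such objects.

For abelian categories, satellites without projectives go back to Buchsbaum \cite{Buchsbaum}, who obtains exactness from the exactness of limits in the target category; see also \cite{Oberst}. We borrow two further ideas from the abelian theory: Deligne's view of derived functors as pro-objects \cite[Expos\'e~XVII]{SGA4}, and Grothendieck's effaceability \cite{Tohoku}.

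\subsection{Homology as a pro-object}

Theorem~\ref{Theorem-Main} is the theorem of \cite{GV} with its hypotheses on projectives and coproducts removed. For any pointed exact protomodular category $\A$, the limit \eqref{Eq-Intro}, taken in the pro-completion $\hA$, is given by a Hopf formula, and these limits fit into an exact Everaert sequence. The satellite in $\A$ exists precisely when this pro-object has a limit in $\A$. The proof rests on two facts: $\hA$ is semi-abelian with enough projectives, and its higher extensions can be approximated by higher extensions in $\A$.

\subsection{Existence and exactness}

We deduce that all satellites exist as soon as $\B$ is complete and $\A$ satisfies a size condition (W). This covers every locally presentable semi-abelian category (Theorem~\ref{Theorem-Existence}), and neither assumption can be dropped.

One would like the Everaert sequence of the satellites to be exact whenever they exist. This is false, already in a Grothendieck category, and already for abelianisation on a class of nilpotent groups. Theorem~\ref{Theorem-Exactness} gives the optimal condition on the coefficients: for a complete semi-abelian category $\B$ satisfying (W), \emph{the sequence is exact for every $\A$ which satisfies} (W) \emph{and contains $\B$ as a Birkhoff subcategory if and only if cofiltered limits of abelian objects of $\B$ are exact.}

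\subsection{Comparison with classical homology}

For a particular $\A$, exactness may hold for another reason: the pro-objects may be constant. Theorem~\ref{Theorem-Comparison} characterises when they are constant and agree with the homology of an ambient category with enough projectives. As a consequence, \eqref{Eq-Intro} computed with finite groups alone gives $H_{n+1}(G,\Z)$ for every $n\geq1$, and for sheaves of algebras it gives the sheafified homology.

\subsection{Structure of the text}

Section~\ref{Section-Preliminaries} fixes notation and states the results we quote. Section~\ref{Section-Pro} studies the pro-completion, and Section~\ref{Section-Satellites} contains the main theorem. Existence and exactness are the subject of Section~\ref{Section-Existence}. The comparison theorem and its applications are in Section~\ref{Section-Comparison}.

\section{Preliminaries}\label{Section-Preliminaries}

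\subsection{The setting}\label{Subsection-Setting}

Throughout, $\A$ is pointed, Barr exact and Bourn protomodular; it is \defn{semi-abelian} if it also has binary coproducts \cite{JMT,BB}. We fix a \defn{Birkhoff subcategory} $\B$: a full reflective subcategory closed under subobjects and regular quotients. We write $I$ for the reflector, $JA$ for the kernel of the unit $A\to IA$, and $\Ab\B$ for the abelian category of abelian objects of $\B$. The kernel of $f$ is $K[f]$. An \defn{extension} is a regular epimorphism, and a functor is \defn{exact} if it preserves finite limits and extensions. We use the following standard facts \cite{BB,JMT}.
\begin{enumerate}
\item[(F1)] Given $f\colon B\to A$ and $M\leq B$, any subobject of $B$ which contains $M$ and $K[f]$ contains $f^{-1}(fM)$.
\item[(F2)] For normal subobjects $N$, $L$ of $Y$, the object $Y/(N\cap L)$ is the pullback of $Y/N$ and $Y/L$ over $Y/(N\vee L)$.
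\item[(F3)] A pointed regular protomodular category is exact if and only if the direct image of a kernel along an extension is always a kernel.
\end{enumerate}

We fix two universes, the first an element of the second. The words \emph{small}, \emph{complete} and \emph{locally presentable} refer to the first unless we say otherwise. The category $\A$ is locally small and belongs to the second universe.

\subsection{Higher extensions}\label{Subsection-Extensions}

An \defn{$m$-cube} $X$ consists of objects $X_S$ for $S\subseteq\{1,\dots,m\}$ and compatible maps $X_S\to X_T$ for $T\subseteq S$. Put $M_SX=\lim_{T\subsetneq S}X_T$. The cube is an \defn{$m$-extension} if $X_S\to M_SX$ is an extension for all $S\neq\varnothing$. This is equivalent to the usual inductive definition; see \cite{EGV-Res} or \cite[Proposition~1.13]{RV}. The $m$-extensions form a full subcategory $\Ext^m\A$ of the category of $m$-cubes, with $\Ext^0\A=\A$.

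A $(k+1)$-extension is viewed as an arrow $f\colon B\to A$ between $k$-extensions, which gives functors $\dom$, $\cod$, $\ker\colon\Ext^{k+1}\A\to\Ext^k\A$. The $n$-fold kernel of $f$ is written $K^n[f]$. For an object $Z$, let $\Psi^kZ$ be the $k$-extension with $Z$ at the initial vertex and $0$ elsewhere. Then $\dom^k\dashv\Psi^k\dashv\ker^k$.

\begin{remark}\label{Remark-Building}
Suppose that every object is a regular quotient of an object in a class $\mathcal Q$. Then any $k$-extension $A$ is $\cod^np$ for a $(k+n)$-extension $p$ whose vertices outside $A$ lie in $\mathcal Q$: choose the extensions $p_S\to M_Sp$ by induction on $S$. If these vertices are projective, the same induction lifts any map $A\to\cod^nq$, for $q$ a $(k+n)$-extension, to a map $p\to q$.
\end{remark}

\subsection{Centralisation and the Hopf quotient}\label{Subsection-Centralisation}

We recall the functors $I_k$ and $J_k$ on $\Ext^k\A$ from \cite{EGVdL} and \cite[Section~2]{GV}. Start with $I_0=I$ and $J_0=J$. For a $(k+1)$-extension $f\colon B\to A$ with kernel pair $(\pi_1,\pi_2)$, the object $J_{k+1}[f]=K[J_k\pi_1]$ becomes a normal subobject of $B$ via $\pi_2$. One puts $J_{k+1}f\colon J_{k+1}[f]\to0$, and the \defn{centralisation} of $f$ is $I_{k+1}f\colon B/J_{k+1}[f]\to A$.

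The kernel of the induced map $K[I_{k+1}f]\to I_kB$ is $(K[f]\cap J_kB)/J_{k+1}[f]$. It is concentrated in the initial vertex, so it equals $\Psi^k\Delta f$ for an object $\Delta f$, which we call the \defn{Hopf quotient} of $f$. Equivalently, $\Delta f$ is the kernel, at the initial vertex, of the comparison between the centralisation and the trivialisation of $f$. It lies in $\Ab\B$, by \cite[Lemma~4.17 and the proof of Lemma~4.21]{GV}. For groups, abelianisation and $k=0$, it is $(K[f]\cap[B,B])/[K[f],B]$.

These constructions involve only $I$, finite limits and cokernels of kernels. So they are preserved by any exact functor which \defn{commutes with the reflectors}, that is, sends units to units.

When $\A$ is abelian, each $J_k$ is additive and the kernel pair of $f$ is $B\oplus K[f]$. Hence $K[I_{k+1}f]=I_kK[f]$, and by induction
\begin{equation}\label{Eq-Additive}
\Delta f=K\bigl[IK^{k+1}[f]\to IK^k[B]\bigr].
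\end{equation}

\subsection{The results we quote}

Let $\A$ be semi-abelian with enough projectives, and let $n\geq1$. Everaert's homology of a $k$-extension $A$ is $H_{n+1}(A,I_k)=\Psi^kh_{n+1}(A)$, where $h_{n+1}(A)=\Delta p$ for any $n$-fold projective presentation $p$ of $A$. It vanishes on projective objects. We leave $k$ out of the notation $h_{n+1}$, since it is determined by the argument.

\begin{theorem}[{\cite[Theorem~2.4.2]{EvThesis}, \cite[Theorems~2.6 and~3.10]{GV}}]\label{Theorem-Known}
Let $\A$ be semi-abelian with enough projectives, and let $k\geq0$.
\begin{enumerate}
\item A $(k+1)$-extension $f\colon B\to A$ induces natural exact sequences
\begin{multline}\label{Eq-Everaert}
\cdots\to h_{n+1}(A)\to h_n(f)\to h_n(B)\to h_n(A)\to\cdots\\
\cdots\to h_2(f)\to h_2(B)\to h_2(A)\to\Delta f\to0
\end{multline}
and
\begin{equation}\label{Eq-Tail}
0\to\Psi^k\Delta f\to K[I_{k+1}f]\to I_kB\to I_kA\to0.
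\end{equation}
\item For $n\geq1$ and a $(k+n)$-extension $f$, let $\partial_f\colon h_{n+1}(\cod^nf)\to\Delta f$ be the composite of $n$ connecting maps. For a $k$-extension $A$, the maps
\[
\Psi^k(\partial_f\circ h_{n+1}(g))\colon \Psi^kh_{n+1}(A)\to\Psi^k\Delta f\leq K^n[I_{k+n}f],
\]
indexed by the objects $(f,\,g\colon A\to\cod^nf)$ of $(A\downarrow\cod^n)$, form a limit cone in $\Ext^k\A$ on the objects $K^n[I_{k+n}f]$.
\end{enumerate}
\end{theorem}

Splicing the image of \eqref{Eq-Everaert} under $\Psi^k$ with \eqref{Eq-Tail} gives the \defn{Everaert sequence} of $f$. We make no use of \cite[Theorem~5.6]{GV}, which is known to be incorrect \cite{Erratum}.

\begin{definition}\label{Definition-Homology}
For arbitrary $\A$, the \defn{satellite} $H_{n+1}(A,I_k)$ is the limit in $\Ext^k\A$, if it exists, of the diagram $(f,g)\mapsto K^n[I_{k+n}f]$ on $(A\downarrow\cod^n)$.
\end{definition}

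In \cite[Definition~4.2]{GV} this limit is taken in $n$ steps. The two definitions agree when the satellites exist for all $A$, $k$ and $n$, because the proof of \cite[Proposition~3.9]{GV} sets up a bijection between the cones concerned.

\begin{lemma}[Dimension shifting]\label{Lemma-Shift}
Let $t_n$ \textup{(}for $n\geq2$\textup{)} be functors on all $\Ext^k\A$ and $d$ a functor on all $\Ext^{k+1}\A$, where $k\geq0$, with values in a pointed exact protomodular category. Suppose that they come with natural exact sequences of shape \eqref{Eq-Everaert}, with $t_n$ and $d$ in place of $h_n$ and $\Delta$. Call $X$ \defn{acyclic} if all $t_n(X)$ vanish. If $p$ is a $(k+n)$-extension whose vertices outside $A=\cod^np$ are acyclic, then $\partial_p\colon t_{n+1}(A)\to d(p)$ is an isomorphism.
\end{lemma}
\begin{proof}
By exactness, a higher extension with acyclic domain and codomain is acyclic. By induction, so is any higher extension with acyclic vertices. Write $p_j=\cod^{n-j}p$. For $j\geq1$ the domain of $p_j$ is acyclic and its codomain is $p_{j-1}$. Hence each of the connecting maps $t_{n+1}(p_0)\to t_n(p_1)\to\dots\to t_2(p_{n-1})\to d(p_n)$ is invertible.
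\end{proof}

\section{The pro-completion}\label{Section-Pro}

\subsection{Pro-objects}

Let $\hA$ be the pro-completion of $\A$ with respect to the second universe. In this section, ``set'' and ``cofiltered limit'' refer to that universe. The following facts are standard \cite[Expos\'e~I]{SGA4}, \cite[Appendix]{AM}, \cite{Barr86}.
\begin{enumerate}
\item[(P1)] The dual of $\hA$ is locally finitely presentable in the second universe. In particular $\hA$ has limits and colimits, and its cofiltered limits commute with finite colimits.
\item[(P2)] Let $D$ be a finite poset. A $D$-diagram in $\hA$ is the cofiltered limit of the $D$-diagrams in $\A$ to which it maps. For a $D$-diagram $A$ in $\A$ and any cofiltered limit, $\Hom(\lim X_i,A)=\colim\Hom(X_i,A)$.
\item[(P3)] The category $\hA$ is pointed and regular, and the full embedding $\A\to\hA$ is exact.
\end{enumerate}
Thus cofiltered limits in $\hA$ preserve images, exact sequences and $m$-extensions. A pro-object is \defn{constant} if it is isomorphic to an object of $\A$, and \defn{small} if it is the limit of a small cofiltered diagram in $\A$. The small pro-objects form a full subcategory $\Pro\A$, which is closed under small limits and satisfies (P2) with small index categories.

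For semi-abelian $\A$, the next result is a case of the stability theorem of Jacqmin and Janelidze \cite{JJ}. As we do not assume coproducts, we give a direct proof.

\begin{proposition}\label{Proposition-SemiAbelian}
The category $\hA$ is semi-abelian.
\end{proposition}
\begin{proof}
For protomodularity, let $f\colon B\to A$ be a split epimorphism and $M\leq B$ a subobject which contains $K[f]$ and a section of $f$. We must show that $M=B$. Write $M\to B\to A$ as a cofiltered limit of diagrams $M_i\to B_i\xrightarrow{f_i}A_i$ in $\A$; taking images, we may assume $M_i\leq B_i$. The subobjects $N_i=f_i^{-1}(f_iM_i)$ have limit $f^{-1}(fM)=B$. Fix $i$. Since $K[f]\to B_i$ factors through $M_i$, so does $K[f_j]\to B_i$ for some $j\to i$. By (F1), so does $N_j\to B_i$, and hence $B\to B_i$. As $i$ was arbitrary, $M=B$.

For exactness we use (F3). Let $f\colon B\to A$ be an extension and $g\colon B\to C$ any map. Write the span $(f,g)$ as a cofiltered limit of spans $(f_i,g_i)$ in $\A$; taking images, we may assume that the $f_i\colon B_i\to A_i$ are extensions. Each $f_iK[g_i]$ is the kernel of $A_i\to A_i/f_iK[g_i]$. In the limit, $fK[g]$ is a kernel. Coproducts exist by (P1).
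\end{proof}

\subsection{Projectives}

The proof below is the dual of the Baer criterion, in the form given to it by Barr for categories with effective unions \cite{Barr88}. The role of effective unions is played by (F2).

\begin{proposition}\label{Proposition-Projectives}
The category $\hA$ has enough projectives.
\end{proposition}
\begin{proof}
Let $\mathcal S$ consist of the extensions in $\hA$ whose domain is a subobject of an object of $\A$. By (P1) they form a set, up to isomorphism.

We claim that $P$ is projective if maps out of $P$ lift along all members of $\mathcal S$. Let $f\colon Y\to X$ be an extension and $g\colon P\to X$ a map. Consider the pairs $(N,h)$ where $N\leq K[f]$ is normal in $Y$ and $h\colon P\to Y/N$ lifts $g$. Put $(N',h')\leq(N,h)$ if $N'\leq N$ and $h'$ lifts $h$. The pair $(K[f],g)$ is one such, and non-empty chains have lower bounds because $Y/\bigcap N_\alpha=\lim Y/N_\alpha$. So there is a minimal pair $(N,h)$. Let $L$ be the kernel of any map from $Y$ to an object of $\A$. Then $Y/L\to Y/(N\vee L)$ is in $\mathcal S$, so by (F2) the map $h$ lifts to $Y/(N\cap L)$. Minimality gives $N\leq L$. The maps from $Y$ to objects of $\A$ are jointly monic, so $N=0$. This proves the claim.

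Now let $X$ be any object. Choose a regular cardinal $\kappa$ such that the codomains of the members of $\mathcal S$ are $\kappa$-presentable in the dual of $\hA$. Put $X_0=X$. Let $X_{\alpha+1}$ be the fibre product over $X_\alpha$ of the pullbacks of all $s\in\mathcal S$ along all maps $X_\alpha\to\cod s$, and take limits at limit ordinals. A fibre product of extensions is a cofiltered limit of finite ones, hence an extension. So $X_\kappa\to X$ is an extension. Any map $X_\kappa\to\cod s$ factors through some $X_\alpha$ with $\alpha<\kappa$, and therefore lifts along $s$. Thus $X_\kappa$ is projective.
\end{proof}

\subsection{Approximation of higher extensions}

For $m=1$ the next lemma follows by taking images. In higher dimensions the images need not form an extension, and we correct one vertex at a time instead.

\begin{lemma}\label{Lemma-Approximation}
Let $F$ be an $m$-extension in $\hA$. Every map from $F$ to an $m$-cube in $\A$ factors through an $m$-extension in $\A$. Consequently, $(F\downarrow\Ext^m\A)$ is cofiltered and $F$ is the limit of the $m$-extensions in $\A$ to which it maps.
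\end{lemma}
\begin{proof}
A full subcategory of a cofiltered category is cofiltered and initial as soon as every object receives a map from it. So the first statement implies the second, by (P2).

The definition of an $m$-extension makes sense for diagrams indexed by any non-empty down-closed family $D$ of subsets of $\{1,\dots,m\}$. We prove the lemma for these, by induction on the size of $D$. The case $D=\{\varnothing\}$ is trivial. Otherwise, let $S$ be maximal in $D$ and put $D'=D\setminus\{S\}$. By induction, $F|_{D'}$ is a cofiltered limit of extensions $Y^i$ of shape $D'$ in $\A$, so that $M_SF=\lim M_SY^i$.

Let $F\to X$ be a map to a diagram in $\A$, and let $W$ be the image of $X_S\to M_SX$. Since $F_S\to M_SF$ is an extension, $M_SF\to M_SX$ factors through $W$. By (P2) there is an $i$ such that $F|_{D'}\to X|_{D'}$ factors through $Y^i$ and the induced map $M_SY^i\to M_SX$ factors through $W$. Extend $Y^i$ to a $D$-diagram $Y$ by
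\[
Y_S=M_SY^i\times_WX_S.
\]
The map $Y_S\to M_SY$ is a pullback of the extension $X_S\to W$, so $Y$ is an extension. By construction $F\to X$ factors through $Y$.
\end{proof}

\subsection{The reflector}

The reflection of $\A$ onto $\B$ extends to a reflection of $\hA$ onto $\hB$ which preserves cofiltered limits. Its units are extensions, so $\hB$ is closed under subobjects. The naturality square of the unit at an extension is a cofiltered limit of such squares in $\A$. These are pushouts, hence so is their limit, and $\hB$ is closed under regular quotients. Thus $\hB$ is a Birkhoff subcategory of $\hA$.

By Subsection~\ref{Subsection-Centralisation}, the associated functors $I_k$ and $\Delta$ extend those of $\A$ and \emph{preserve cofiltered limits}. We denote them by the same symbols.

\section{Satellites and pro-homology}\label{Section-Satellites}

By Section~\ref{Section-Pro}, Theorem~\ref{Theorem-Known} applies to $\hB\subseteq\hA$. We write $\hh_n$ for the resulting functors and call them \defn{pro-homology}. The main theorem says that they are determined by the extensions of $\A$ alone.

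\begin{theorem}\label{Theorem-Main}
Let $\B$ be a Birkhoff subcategory of a pointed exact protomodular category $\A$. Let $k\geq0$ and $n\geq1$, and let $X$ be a $k$-extension in $\A$ or in $\hA$. Then in $\Ext^k\hA$
\[
\Psi^k\hh_{n+1}(X)=\lim_{(f,g)}K^n[I_{k+n}f]=\lim_{(f,g)}\Psi^k\Delta f,
\]
where $f$ runs through the $(k+n)$-extensions \emph{in $\A$} and $g$ through the maps $X\to\cod^nf$. Moreover, every $(k+1)$-extension induces an exact Everaert sequence \eqref{Eq-Everaert}, \eqref{Eq-Tail} in pro-homology.
\end{theorem}
\begin{proof}
The last statement is Theorem~\ref{Theorem-Known}(1) for $\hA$. Put $G=\ker^n\circ I_{k+n}$. By Theorem~\ref{Theorem-Known}(2), $\Psi^k\hh_{n+1}(X)$ is the limit of the objects $GF$, over all pairs $(F,g)$ with $F$ a $(k+n)$-extension in $\hA$. So we must show that a cone $\lambda$ with vertex $L$, defined on the pairs $(f,g)$ with $f$ in $\A$, extends uniquely to all pairs $(F,g)$.

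Since $G$ preserves cofiltered limits, Lemma~\ref{Lemma-Approximation} shows that $GF$ is the limit of the $Gf$, over all $u\colon F\to f$ with $f\in\Ext^{k+n}\A$. Hence there is exactly one map $\lambda_{(F,g)}\colon L\to GF$ such that
\[
Gu\circ\lambda_{(F,g)}=\lambda_{(f,\,\cod^n(u)\circ g)}\qquad\text{for all }u\colon F\to f.
\]
It is the given one when $F$ is in $\A$, and any extension of $\lambda$ must satisfy these equations. For $v\colon F\to F'$, the maps $Gv\circ\lambda_{(F,g)}$ and $\lambda_{(F',\cod^n(v)\circ g)}$ agree after composition with each $Gu'$, where $u'\colon F'\to f$. So they are equal, and we have a cone.

Finally, the legs of the limit cone factor through the subobjects $\Psi^k\Delta f$. Hence so do the legs of every cone, and the two limits agree.
\end{proof}

The \defn{limit} of a pro-object $Y$ is an object $\Lim Y$ of $\A$ which represents the restriction of $\Hom(-,Y)$ to $\A$. If $Y$ is given by a cofiltered diagram in $\A$, then this is just the limit of that diagram in $\A$.

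\begin{corollary}\label{Corollary-Limit}
For a $k$-extension $A$ in $\A$, the satellite $H_{n+1}(A,I_k)$ exists if and only if $\Lim\hh_{n+1}(A)$ exists. In that case
\[
H_{n+1}(A,I_k)=\Psi^k\Lim\hh_{n+1}(A).
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{Theorem-Main}, cones with vertex $L\in\Ext^k\A$ correspond to maps $\dom^kL\to\hh_{n+1}(A)$. If $\Lim\hh_{n+1}(A)$ exists, these correspond to maps $L\to\Psi^k\Lim\hh_{n+1}(A)$. Conversely, if the satellite $H$ exists, then for $Z$ in $\A$ we have
\[
\Hom(Z,\hh_{n+1}(A))\cong\Hom(\Psi^kZ,H)\cong\Hom(Z,K^k[H]).\qedhere
\]
\end{proof}

When all satellites exist, applying $\Lim$ to \eqref{Eq-Everaert} and splicing with \eqref{Eq-Tail} gives the \defn{Everaert sequence of the satellites}. Its connecting maps are compatible with the limit cones, so they are the ones of \cite[Definition~4.2]{GV}. The part \eqref{Eq-Tail} lies in $\A$ and is always exact.

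The projectives of $\hA$ are hard to describe, but less is needed for computations. Call a pro-object $P$ \defn{quasi-projective} if every map from $P$ to an object $A$ of $\A$ lifts along every extension $B\to A$ in $\A$.

\begin{proposition}[Hopf formula]\label{Proposition-Hopf}
If $P$ is quasi-projective then $\hh_{n+1}(P)=0$ for all $n\geq1$. Hence, if $p$ is a $(k+n)$-extension in $\hA$ whose vertices outside $A=\cod^np$ are quasi-projective, then $\partial_p\colon\hh_{n+1}(A)\to\Delta p$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $f$ be an $n$-extension in $\A$ and $g\colon P\to\cod^nf$ a map. The composite from the initial to the terminal vertex of $f$ is an extension, so $g$ lifts along it. This gives a map $c\to f$ over $g$, where $c$ is the constant $n$-cube on $P$. As $K^n[c]=0$, we have $\Delta c=0$, so the leg $\hh_{n+1}(P)\to\Delta f$ at $(f,g)$ is zero by the naturality of $\partial$. These legs are jointly monic by Theorem~\ref{Theorem-Main}. The second statement follows from Lemma~\ref{Lemma-Shift}.
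\end{proof}

\section{Existence and exactness}\label{Section-Existence}

\subsection{Existence}

Consider the following size condition on $\A$.
\begin{enumerate}
\item[(W)] Every object $A$ has a small set of extensions $B_j\to A$ such that, for any extension $B\to A$, some $B_j\to A$ factors through it.
\end{enumerate}
It clearly holds when $\A$ is essentially small or has enough projectives.

\begin{theorem}\label{Theorem-Existence}
If $\A$ satisfies \textup{(W)}, then $\hh_{n+1}(A)$ lies in $\Pro(\Ab\B)$ for every $k$-extension $A$ in $\A$ and all $n\geq1$. If moreover $\B$ is complete, then all satellites $H_{n+1}(A,I_k)$ exist. In particular, they exist whenever $\A$ is locally presentable.
\end{theorem}
\begin{proof}
We first cover a small pro-object $X=\lim X_i$ by a small quasi-projective one. For each $i$, pull back the extensions of $X_i$ given by (W) along $X\to X_i$, and let $X^+$ be the fibre product over $X$ of all these pullbacks. Then $X^+$ is small and $X^+\to X$ is an extension. Consider $g\colon X\to Z$ and an extension $e\colon Y\to Z$ in $\A$. The map $g$ factors through some $X_i$, and one of the chosen extensions of $X_i$ factors through the pullback of $e$ to $X_i$. So the composite $X^+\to Z$ lifts along $e$. By (P2), the limit of $\cdots\to X^{++}\to X^+\to X$ is the required cover.

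As in Remark~\ref{Remark-Building}, we now find a $(k+n)$-extension $p$ with $\cod^np=A$ whose other vertices are small and quasi-projective. The cube $p$ is a small cofiltered limit of cubes in $\A$. By Lemma~\ref{Lemma-Approximation}, the category $(p\downarrow\Ext^{k+n}\A)$ therefore has a small set of objects from which every object receives a map. These span a small cofiltered initial subcategory. So $p=\lim p_i$ for a small cofiltered diagram of extensions $p_i$ in $\A$, and Proposition~\ref{Proposition-Hopf} gives
\[
\hh_{n+1}(A)=\Delta p=\lim\Delta p_i\qquad\text{with }\Delta p_i\in\Ab\B.
\]
If $\B$ is complete, this diagram has a limit in $\B$. It is also a limit in $\A$, since $\B$ is reflective, and Corollary~\ref{Corollary-Limit} applies.

Finally let $\A$ be locally presentable, so that $\B$ is complete. Given $A$, choose $\kappa$ such that $\A$ is locally $\kappa$-presentable and $A$ is $\kappa$-presentable \cite{AR}. For an extension $B\to A$, write $B$ as a $\kappa$-filtered colimit of $\kappa$-presentable objects $B_i$. The colimit of their images $A_i\leq A$ is a subobject of $A$ through which $B\to A$ factors, so it is $A$. Then $1_A$ factors through some $A_i$, which means that $B_i\to A$ is an extension. This proves (W).
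\end{proof}

\begin{example}[Neither hypothesis can be dropped]
We adapt Freyd's example of a category with large Ext groups \cite[Exercise~6A]{Freyd}. Consider vector spaces over a field $\K$ equipped with linear operators $t_\alpha$, $\alpha\in\Omega$, and let $\B$ consist of those on which all operators are zero. For an extension $f\colon V\to\K$, with $\K$ in $\B$, we have $K[I_1f]=IK[f]$. In this space the class of $t_\alpha v$ is the same for all $v$ with $f(v)=1$. So each $\alpha$ gives a cone with vertex $\K$ on the diagram which defines $H_2(\K,I)$. Two-dimensional $V$ show that these cones are linearly independent.

If $\Omega$ is countably infinite and $\A$ consists of the finite-dimensional objects, then (W) holds but $H_2(\K,I)$ cannot exist. If $\Omega$ consists of all small ordinals, and $\A$ of the objects on which only a small set of operators is non-zero, then $\A$ and $\B$ are complete. Again $H_2(\K,I)$ cannot exist, because $\A$ is locally small.
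\end{example}

\subsection{Exactness}

A complete abelian category satisfies \defn{AB5*} if its small cofiltered limits are exact. Equivalently \cite{Tohoku}, \cite[Section~2.8, dualised]{Popescu},
\begin{equation}\label{Eq-AB5}
\textstyle\bigcap_i(C_i+D)=\bigl(\bigcap_iC_i\bigr)+D
\end{equation}
for every small down-directed family of subobjects $C_i$ of an object $C$ and every $D\leq C$.

\begin{lemma}\label{Lemma-AB5}
A complete abelian category satisfies \textup{AB5*} as soon as $C\to\lim C/C_i$ is an epimorphism for every small down-directed family of subobjects $C_i\leq C$.
\end{lemma}
\begin{proof}
Let $E$ be the left hand side of \eqref{Eq-AB5}. The canonical map $E\to\lim(C_i+D)/C_i$ has kernel $\bigcap C_i$. Its restriction to $D$ is $D\to\lim D/(D\cap C_i)$, which is an epimorphism. So $E$ is the sum of $\bigcap C_i$ and $D$.
\end{proof}

\begin{theorem}\label{Theorem-Exactness}
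For a complete semi-abelian category $\B$ which satisfies \textup{(W)}, the following conditions are equivalent.
\begin{enumerate}
\item $\Ab\B$ satisfies \textup{AB5*}.
\item Whenever $\A$ is pointed exact protomodular, satisfies \textup{(W)} and contains $\B$ as a Birkhoff subcategory, the Everaert sequence of the satellites is exact, for all $k\geq0$ and all $(k+1)$-extensions.
\item For all such $\A$ and all extensions $B\to A$ in $\A$, this sequence is exact at $H_2(B,I)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\C=\Ab\B$; it is closed under limits in $\B$. Assume (1). By Theorem~\ref{Theorem-Existence}, the sequence \eqref{Eq-Everaert} in pro-homology lies in $\Pro\C$. It is exact there, because $\Pro\C\to\hA$ is exact and fully faithful. A short exact sequence in $\Pro\C$ is a small cofiltered limit of short exact sequences in $\C$, so $\Lim\colon\Pro\C\to\C$ is exact by (1). This proves (2), which clearly implies (3).

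Now assume (3), and let $(C_i)$ be a small down-directed family of subobjects of an object $C$ of $\C$. We construct an $\A$ in which $C\to\lim C/C_i\to0$ is part of an Everaert sequence; Lemma~\ref{Lemma-AB5} then gives (1).

\medskip\noindent\textit{Step 1: the category.}
For a finitely generated abelian group $M$, write $M\otimes C$ for the tensor product in $\C$. Consider the category $\A^+$ of triples
\[
X=(u\colon M_1\to M_2,\ Z,\ \phi\colon M_2\otimes C\to Z),
\]
where $u$ is a homomorphism of finitely generated abelian groups and $\phi$ is a map in $\B$. The functor $X\mapsto(M_1,M_2,Z)$ is conservative and creates finite limits. It creates quotients of equivalence relations too, because $-\otimes C$ is right exact and $\C$ is closed under regular quotients in $\B$. Hence $\A^+$ is pointed exact protomodular.

Let $\A$ be the full subcategory of those $X$ for which the composite
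\[
M_1\otimes C_i\longrightarrow M_2\otimes C\xrightarrow{\ \phi\ }Z
\]
is zero for some $i$. It is closed under finite products, subobjects and regular quotients, so it is pointed exact protomodular as well. The objects with $M_1=M_2=0$ form a Birkhoff subcategory, which we identify with $\B$. The reflection $IX$ is the cokernel of $\phi$.

To check (W), let $X'=(u',Z',\phi')\to X$ be an extension. Choose $i$ such that $\phi'$ factors through the cokernel $W$ of $M_1'\otimes C_i\to M_2'\otimes C$. Among the extensions of $Z$ given by (W) in $\B$, choose one $Z_j\to Z$ which factors through $Z'$. With its canonical structure map, $X''=(u',W+Z_j)$ is an object of $\A$ which maps to $X'$. The composite $X''\to X$ is an extension, determined by $u'\to u$, $i$ and $j$. Up to isomorphism, there is only a small set of such data.

\medskip\noindent\textit{Step 2: some quasi-projectives.}
Put
\[
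Q=(0\to\Z,\ C,\ 1_C),\qquad Q_i=(1_\Z,\ C/C_i,\ C\to C/C_i),
\]
and let $Q_\infty=\lim Q_i$ in $\hA$. For $X$ in $\A$ we have natural bijections
\[
\Hom(Q,X)=M_2,\quad\Hom(Q_\infty,X)=M_1,\quad\Hom(Q\times Q_\infty,X)=M_2\times M_1.
\]
So $Q$, $Q_\infty$ and $Q\times Q_\infty$ are quasi-projective. Note that $IQ=IQ_i=0$.

\medskip\noindent\textit{Step 3: the computation.}
Consider the short exact sequence $0\to N\to B\xrightarrow{f}A\to0$ where
\[
N=(0\to\Z,0,0),\qquad B=(1_\Z,0,0),\qquad A=(\Z\to0,0,0).
\]
The objects of $\A$ with $Z$ abelian form an abelian category, whose inclusion is exact and commutes with the reflectors. So we may compute Hopf quotients by \eqref{Eq-Additive}. The evident extensions $Q\to N$, $Q_i\to B$ and $Q_i\to A$ have as kernels $C$, $C/C_i$ and $(0\to\Z,C/C_i,C\to C/C_i)$, and the last of these has zero reflection. By Proposition~\ref{Proposition-Hopf},
\[
\hh_2(N)=C,\qquad\hh_2(B)=\lim C/C_i\ \text{ in $\hA$},\qquad\hh_2(A)=0.
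\]
The map $\hh_2(N)\to\hh_2(B)$ is induced by the maps $Q\to Q_i$, so it is the canonical one.

It remains to find $\hh_2(f)$. Let $p_i$ be the square
\[
\xymatrix{Q\times Q_i\ar[r]\ar[d]_{\pi_2}&B\ar[d]^f\\ Q_i\ar[r]&A}
\]
whose top map is the sum of $Q\to N\to B$ and $Q_i\to B$. It is a double extension from $\pi_2$ to $f$, since the induced map of kernels $Q\to N$ is an extension. We have $K^2[p_i]=C$ and $K[\pi_2]=Q$, so $\Delta p_i=K[IC\to IQ]=C$. Hence $\hh_2(f)=C$, by Proposition~\ref{Proposition-Hopf}.

In the same way the double extension $(Q\to0)\to(N\to0)$ gives $\hh_2(N\to0)=C$. Its inclusion into the $p_i$ shows that $\hh_2(N\to0)\to\hh_2(f)$ is invertible. So is $\hh_2(N\to0)\to\hh_2(N)$, by \eqref{Eq-Everaert}. Naturality now identifies $\hh_2(f)\to\hh_2(B)$ with $\hh_2(N)\to\hh_2(B)$. Applying $\Lim$, we find that
\[
K[H_2(f,I_1)]\to H_2(B,I)\to H_2(A,I)\qquad\text{is}\qquad C\to\lim C/C_i\to0,
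\]
where the limit is now taken in $\C$.
\end{proof}

Condition (1) holds when $\B$ is the category of compact Hausdorff groups or of profinite groups, by Pontryagin duality. It fails for every semi-abelian variety with a non-zero abelian object, since no non-zero module category satisfies AB5* \cite{Tohoku}. Here are two explicit failures with $\B$ the category of abelian groups.

\begin{example}[A Grothendieck category]
Take $C=\Z$ and $C_i=i\Z$ for $i\geq1$, and drop the requirement that $M_1$ and $M_2$ be finitely generated. Then $\A$ consists of the diagrams of abelian groups $M_1\to M_2\to Z$ whose composite has torsion image. This is a Grothendieck category, so all satellites exist. Steps~2 and~3 apply unchanged, and the Everaert sequence of $f$ contains $\Z\to\widehat\Z\to0$.
\end{example}

\begin{example}[Abelianisation of groups]
Let $\A$ be the category of groups of nilpotency class at most $2$ with finitely generated commutator subgroup, and let $I=\ab$. This class is closed under subgroups, quotients and finite products. It satisfies (W), because an extension of $A$ restricts to one whose domain has cardinality at most $|A|+\aleph_0$. So all satellites exist.

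Let $A$ be abelian. The extensions of $A$ are initial in $(A\downarrow\cod)$, by pulling back, so $H_2(A,\ab)$ is the limit of the $\Delta g$ over all extensions $g\colon E\to A$. The commutator map makes $\Delta g=[E,E]/[K[g],E]$ a finitely generated quotient of $\bigwedge^2A$. Every such quotient occurs, by the universal coefficient theorem. Since extensions of $A$ have fibre products, $g\mapsto\Delta g$ is an initial functor to the poset of these quotients. Thus \emph{$H_2(A,\ab)$ is the limit of the finitely generated quotients of $\bigwedge^2A$.}

For $A=\Z_{(p)}\times\Z$ we have $\bigwedge^2A=\Z_{(p)}$, so $H_2(A,\ab)$ is the uncountable group of $p$-adic integers. Let $f\colon B\to A$ be an extension with $B$ free abelian of countable rank, and put $M=\bigwedge^2B$. As $M$ is free, each of its finitely generated quotients is a quotient of a finitely generated free quotient. So $H_2(B,\ab)$ embeds in $\Hom(\Hom(M,\Z),\Z)$, which is $M$ by Specker's theorem \cite{Specker}, and is therefore countable. But $\Delta f=0$. Hence even the five-term sequence
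\[
H_2(B,\ab)\to H_2(A,\ab)\to K[I_1f]\to\ab B\to\ab A\to0
\]
is not exact.
\end{example}

\section{Comparison with classical homology}\label{Section-Comparison}

In this section $\A'$ is a semi-abelian category with enough projectives and a chosen Birkhoff subcategory, and $h'_n$ denotes its homology. We suppose given a conservative exact functor $U\colon\A\to\A'$ which commutes with the reflectors. It extends to an exact functor $\hU$ between the pro-completions which preserves cofiltered limits.

\begin{lemma}\label{Lemma-Constant}
If $\hU X$ is constant, then so is $X$.
\end{lemma}
\begin{proof}
First, $\hU$ is conservative. As it preserves finite limits, it suffices to check this on a monomorphism, which we write as a cofiltered limit of subobjects $M_i\leq X_i$ in $\A$. It is invertible if and only if for each $i$ some $X_j\to X_i$ factors through $M_i$. This condition is reflected by $U$, which is conservative and preserves pullbacks.

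Now let $X=\lim X_i$ and suppose that $\hU X$ is an object $T$ of $\A'$, with projections $\pi_i\colon T\to UX_i$. By (P2) there are $i$ and $r\colon UX_i\to T$ with $r\pi_i=1_T$. As $\pi_ir\pi_i=\pi_i$, there is then a transition map $\tau\colon X_j\to X_i$ with $\pi_ir\circ U\tau=U\tau$. So $U\tau$ factors through the monomorphism $\pi_i$, while $\pi_i$ factors through $U\tau$. Hence $\hU$ inverts the map from $X$ to the image of $\tau$, and this map is an isomorphism.
\end{proof}

\begin{theorem}\label{Theorem-Comparison}
The following conditions are equivalent.
\begin{enumerate}
\item For every object $A$ of $\A$ and every $n\geq2$ there is an extension $B\to A$ in $\A$ such that $h'_n(UB)\to h'_n(UA)$ is zero.
\item For all $k\geq0$, $n\geq2$ and $A\in\Ext^k\A$, the pro-object $\hh_n(A)$ is constant, and $U\hh_n(A)\cong h'_n(UA)$ naturally in $A$.
\end{enumerate}
When they hold, all satellites exist, they are given by $H_n(A,I_k)=\Psi^k\hh_n(A)$, and their Everaert sequences are exact.
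\end{theorem}
\begin{proof}
Assume (1). For $X\in\Ext^k\hA$ and $n\geq2$, define a pro-object of $\A'$ by
\[
t_n(X)=\lim_{X\to A}h'_n(UA),
\]
the limit being taken over $(X\downarrow\Ext^k\A)$. By (P2), it may be computed from any presentation of $X$ as a cofiltered limit of $k$-extensions in $\A$. Write a $(k+1)$-extension $F$ in $\hA$ as the limit of the extensions $f$ in $\A$ to which it maps, by Lemma~\ref{Lemma-Approximation}. The limit of the sequences \eqref{Eq-Everaert} of the $Uf$ is a natural exact sequence of the same shape for the functors $t_n$ and $d=\hU\Delta$.

Let $P$ be projective in $\hA$. Any map $P\to A$ lifts along the extension $B\to A$ provided by (1), so the projection $t_n(P)\to h'_n(UA)$ is zero. Hence $t_n(P)=0$.

Given $A\in\Ext^k\A$ and $n\geq1$, choose a $(k+n)$-extension $p$ in $\hA$ with $\cod^np=A$ whose other vertices are projective. Lemma~\ref{Lemma-Shift}, applied to $t$ and to $\hh$, gives
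\[
h'_{n+1}(UA)=t_{n+1}(A)\cong\hU\Delta p\cong\hU\hh_{n+1}(A).
\]
These isomorphisms are natural in $p$. By Remark~\ref{Remark-Building}, their composite is independent of $p$ and natural in $A$. Now Lemma~\ref{Lemma-Constant} gives (2).

Conversely, assume (2). Theorem~\ref{Theorem-Main} describes $\hh_n\colon\hA\to\hA$ as a right Kan extension along a functor which factors through $\A$. Since Kan extensions compose, $\hh_n(X)=\lim_{X\to B}\hh_n(B)$, with $B$ running through $\A$. Take for $X$ the domain $P$ of a projective presentation $P\to A$ in $\hA$. The limit is then zero and $\hh_n(A)$ is constant. So by (P2) there is a factorisation $P\to B\to A$ for which $\hh_n(B)\to\hh_n(A)$ is zero. The map $B\to A$ is an extension, and (1) follows.

The last statement is immediate from Theorem~\ref{Theorem-Main} and Corollary~\ref{Corollary-Limit}.
\end{proof}

For $n=2$ and the class of all finite groups, the following is \cite[Example~4.15]{GV}.

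\begin{corollary}[Finite groups]\label{Corollary-Finite}
Let $\A$ be a non-empty class of finite groups closed under subgroups, quotients and group extensions, such as all finite groups, the finite soluble groups or the finite $p$-groups. Then all satellites of abelianisation exist in $\A$, their Everaert sequences are exact, and
\[
H_n(G,\ab)\cong H_n(G,\Z)\qquad\text{for all $G$ in $\A$ and all $n\geq2$.}
\]
\end{corollary}
\begin{proof}
Let $U$ be the inclusion into the category of groups, where $h'_n$ is integral homology \cite{BE,EGVdL}. Write $G=F/R$ with $F$ free of finite rank, and let $N$ run through the normal subgroups of $F$ with $N\leq R$ and $F/N$ in $\A$. The limit of the $F/N$ is a free pro-$\A$ group, so its cohomological dimension is at most $1$ \cite[Chapter~7]{RZ}. Hence
\[
\colim_NH^n(F/N,\Q/\Z)=0\qquad\text{for }n\geq2.
\]
The group $H^n(G,\Q/\Z)$ is finite, so it maps to zero in $H^n(F/N,\Q/\Z)$ for some $N$. Dually, $H_n(F/N,\Z)\to H_n(G,\Z)$ is zero. This is condition (1) of Theorem~\ref{Theorem-Comparison}.
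\end{proof}

The next result includes sheaves of groups, the case put forward in \cite[Example~4.16]{GV}. We write $\V(\E)$ for the category of internal $\V$-algebras in $\E$.

\begin{corollary}[Sheaves]\label{Corollary-Sheaves}
Let $\V$ be a finitary semi-abelian variety, $\W$ a subvariety and $\E$ the topos of sheaves on a small site. For $\A=\V(\E)$ and $\B=\W(\E)$, all satellites exist and their Everaert sequences are exact. For $n\geq1$, the satellite $H_{n+1}(A,I)$ is the sheaf associated with the presheaf $c\mapsto H_{n+1}(A(c),I)$, where homology is taken in $\V$ with respect to $\W$.
\end{corollary}
\begin{proof}
By Barr's covering theorem \cite[Section~IX.9]{MM}, there is a surjective geometric morphism $q\colon\E'\to\E$ from a Grothendieck topos in which all epimorphisms split. In the semi-abelian category $\A'=\V(\E')$ the free algebras are projective, so there are enough projectives. The functor $U=q^*\colon\V(\E)\to\V(\E')$ is exact and conservative. It commutes with the free algebra functors and with the reflectors, because $q_*$ commutes with their right adjoints. So $h'_n(UB)=0$ for $n\geq2$ whenever $B$ is free on a sheaf of sets. Every $A$ is a quotient of such a $B$, hence Theorem~\ref{Theorem-Comparison} applies. It also shows that $\hh_n(B)=0$ for these $B$.

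Now regard $A$ as a presheaf of algebras. Choose an $n$-extension $p$ of presheaves with $\cod^np=A$ whose other vertices are free on presheaves of sets. For each object $c$ of the site, Lemma~\ref{Lemma-Shift} gives $(\Delta p)(c)=\Delta(p(c))\cong H_{n+1}(A(c),I)$, naturally in $c$. The associated sheaf functor $a$ is exact and commutes with the reflectors, and the vertices of $ap$ other than $A$ are free on sheaves. By Lemma~\ref{Lemma-Shift} again, $\hh_{n+1}(A)\cong\Delta(ap)\cong a\Delta p$.
\end{proof}

\begin{example}[Finite-dimensional Lie algebras]
The conditions of Theorem~\ref{Theorem-Comparison} are not automatic. Let $U$ be the inclusion of the finite-dimensional Lie algebras over a field of characteristic zero into all Lie algebras, and let $I=\ab$. By Levi's theorem $\mathfrak{sl}_2$ is projective in $\A$, so $H_3(\mathfrak{sl}_2,\ab)=0$ by Proposition~\ref{Proposition-Hopf}. Its third Chevalley--Eilenberg homology is one-dimensional. So the analogue of Corollary~\ref{Corollary-Finite} for Lie algebras fails in degree three.
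\end{example}

\end{document}
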